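\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\def\C{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of simple smooth modules over the Ramond algebra}

\vspace{0.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen, Yao and Zhao proved that a simple module over the Ramond algebra is smooth if and only if some $L_t$ with $t>0$ acts on it locally finitely, and that such a module is either of highest weight or induced from a simple module over a finite dimensional solvable Lie superalgebra. We give a short, self-contained proof of the whole theorem. One commutator computation handles both the induced modules and the highest weight case, with no use of the structure of Verma modules. One polynomial identity shows that local finiteness implies smoothness, for arbitrary modules.
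\end{abstract}

\section{Introduction}

The Virasoro algebra has two $N=1$ super extensions, the Neveu--Schwarz algebra and the Ramond algebra $\R$. Both come from string theory, where their generators are the modes of fields. These fields are defined precisely on smooth modules, those in which each vector is killed by all modes of large degree. Highest weight modules and Whittaker modules are the standard examples.

Mazorchuk and Zhao \cite{MZ2} determined the simple smooth Virasoro modules, using their characterization of highest weight modules \cite{MZ1}. The Neveu--Schwarz algebra was treated by Liu, Pei and Xia \cite{LPX}. Ma, Nguyen, Tantubay and Zhao \cite{MNTZ} characterized simple smooth Virasoro modules by the local finiteness of a single operator. For the Ramond algebra, H.~Chen \cite{C} constructed a family of simple smooth modules, and Y.~Chen, Yao and Zhao obtained the full result \cite[Theorem 4.3]{CYZ}, which is Theorem \ref{main} below.

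Their proof, the only one we know, has three separate parts. Submodules of induced modules are studied through total orders on monomials, in an analysis with six cases. The highest weight case is a theorem of its own, which rests on the irreducibility results of Iohara and Koga \cite{IK1,IK2} for Verma modules. Smoothness is deduced from local finiteness by quoting \cite[Lemma 3.10]{MNTZ} for the even generators and running an elimination argument for the odd ones.

In this paper the first two parts are replaced by Lemma \ref{key}. The idea is to read the coefficients of a vector modulo a finite dimensional subspace which absorbs all unwanted commutators at once. No leading monomial has to be followed, and the same computation covers the highest weight case. The third part, including the quoted Virasoro result, is replaced by Lemma \ref{finite}, which reads off the top coefficient of a polynomial. Beyond linear algebra we use only the PBW theorem and Schur's lemma.

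Several ingredients come from earlier work. Inducing from the vectors killed by the largest possible tail of the algebra, and testing a vector against a generator matched to a smallest index, are ideas of \cite{MZ2}. The finite dimensionality step which opens the proof of Lemma \ref{finite} is adapted from the same paper. The odd test operators and the identities $G_n=\frac2n[L_n,G_0]$ and $G_n^2=L_{2n}$ are used in \cite{CYZ}. The case $t=0$ of Lemma \ref{key} plays the role of the classical computation of the leading term of the Kac determinant \cite{KR}. Varying two indices with a fixed sum, as in Lemma \ref{finite}, is familiar from the differentiators of Billig and Futorny \cite{BF}. For simple Virasoro modules the conclusion of that lemma belongs to \cite{MNTZ}, which we cite through \cite{CYZ} without having compared proofs.

Section \ref{pre} fixes notation. Section \ref{con} deals with induced modules, and Section \ref{cla} completes the proof of the theorem. The last two sections are not needed for the proof: Section \ref{voa} recalls the application to vertex operator superalgebras, and Section \ref{exa} illustrates Lemma \ref{key}.

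Throughout, the ground field is $\C$, and we write $\N=\{0,1,2,\dots\}$ and $\Z_+=\{1,2,\dots\}$. Modules and submodules are $\Z_2$-graded, but auxiliary subspaces need not be.

\section{Preliminaries}\label{pre}

\begin{Definition}
The Ramond algebra $\R$ has a basis consisting of even elements $L_m$, odd elements $G_m$ $(m\in\Z)$ and an even central element $c$, with
\begin{align*}
[L_m,L_n]&=(m-n)L_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}c,\\
[L_m,G_n]&=\left(\tfrac m2-n\right)G_{m+n},\\
[G_m,G_n]&=2L_{m+n}+\tfrac13\delta_{m+n,0}\left(m^2-\tfrac14\right)c.
\end{align*}
\end{Definition}

In particular, for $n\in\Z_+$ we have in $U(\R)$
\begin{equation}\label{ids}
G_n=\tfrac2n[L_n,G_0],\quad [L_n,G_n]=-\tfrac n2G_{2n},\quad
G_n^2=L_{2n},\quad G_0^2=L_0-\tfrac{c}{24}.
\end{equation}
The algebra is graded by $\R_m=\C L_m+\C G_m+\C\delta_{m,0}c$. For $t\in\N$ put
$$\R_-=\bigoplus_{m<0}\R_m,\qquad \fb=\bigoplus_{m\ge0}\R_m,\qquad
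\fm^{(t)}=\bigoplus_{m>t}\R_m .$$
Then $\fm^{(t)}$ is an ideal of $\fb$, and $\fb^{(t)}=\fb/\fm^{(t)}$ is finite dimensional and solvable. For a module $M$ over $\R$ or $\fb$, the space
$$M^{(t)}=\{v\in M\mid \fm^{(t)}v=0\}$$
is therefore a $\fb$-submodule.

\begin{Definition}
Let $M$ be an $\R$-module.
\begin{enumerate}
\item[\rm(1)] $M$ is smooth if $M=\bigcup_{t\in\N}M^{(t)}$.
\item[\rm(2)] $M$ is a highest weight module if it is generated by a homogeneous common eigenvector of $L_0$ and $c$ lying in $M^{(0)}$.
\item[\rm(3)] $L_t$ acts locally finitely on $M$ if $\dim\C[L_t]v<\infty$ for all $v\in M$.
\end{enumerate}
\end{Definition}

We use Schur's lemma in Dixmier's form: \emph{an even endomorphism of a simple module over $\R$ or $\fb$ is a scalar.} Indeed, these endomorphisms form a division algebra. Evaluation at a nonzero homogeneous vector embeds it in the module, so its dimension is at most countable. A nonscalar element would generate a copy of $\C(z)$, whose dimension is uncountable. In particular, $c$ is a scalar on every simple module.

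Order the elements $L_{-n},G_{-n}$ $(n\in\Z_+)$ in any way. A \emph{monomial} is an ordered product $u=y_1\cdots y_k$ of them with no odd factor repeated. We give $L_{-n}$ and $G_{-n}$ \emph{depth} $n$, and add depths in products. Let $U_d$ be the span of the monomials of depth $d$, that is, the part of $U(\R_-)$ of degree $-d$. For a $\fb$-module $V$, the PBW theorem gives
$$\Ind(V):=U(\R)\otimes_{U(\fb)}V=\bigoplus_{d\ge0}U_d\otimes V,\qquad U_0\otimes V=V.$$
The depth of a nonzero vector is the largest $d$ for which its component in $U_d\otimes V$ is nonzero.

Finally, let $x$ be some $L_m$ or $G_m$. Moving $x$ to the right through $u=y_1\cdots y_k$ by the rule $ab=[a,b]+(-1)^{|a||b|}ba$, we get
\begin{equation}\label{move}
xu=\sum_{I\subseteq\{1,\dots,k\}}\pm\,u_Ix_I .
\end{equation}
Here, for $I=\{i_1<\dots<i_s\}$, the monomial $u_I$ is $u$ with the factors $y_{i_1},\dots,y_{i_s}$ deleted, and $x_I=[\cdots[[x,y_{i_1}],y_{i_2}],\dots,y_{i_s}]$, with $x_\emptyset=x$. The sign is $+$ whenever $x$ and all deleted factors are even.

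\section{Construction of simple induced modules}\label{con}

\begin{Lemma}\label{depth}
Let $t\in\N$, and let $V$ be a $\fb$-module with $\fm^{(t)}V=0$. Then
$$\R_{t+n}(U_d\otimes V)\subseteq\bigoplus_{e\le d-n}U_e\otimes V\qquad(n\in\Z_+,\ d\in\N).$$
Hence $\Ind(V)$ is smooth, and $L_{t+1}$ acts on it locally nilpotently.
\end{Lemma}

\begin{proof}
Apply \eqref{move} to $v\in V$, with $x\in\{L_{t+n},G_{t+n}\}$ and $u$ of depth $d$. Write the total depth of the deleted factors as $t+n-j$, so that $x_I\in\R_j$. The term $u_Ix_Iv$ vanishes if $j>t$. Otherwise
\begin{equation}\label{term}
u_Ix_Iv\in U_e\otimes V,\qquad e=d-n-t+\max(j,0)\le d-n.
\end{equation}
This proves the inclusion, and the last assertions follow from it.
\end{proof}

\begin{Lemma}\label{key}
Let $t\in\N$, and let $V$ be a $\fb$-module with $\fm^{(t)}V=0$ on which $c$ is a scalar. Suppose that either
\begin{enumerate}
\item[\rm(a)] $t>0$ and $L_t$ is injective on $V$, or
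\item[\rm(b)] $t=0$ and $L_0$ has no eigenvector in $V$.
\end{enumerate}
Then $\Ind(V)^{(t)}=V$, and every nonzero submodule of $\Ind(V)$ has nonzero intersection with $V$.
\end{Lemma}

\begin{proof}
By Lemma \ref{depth}, a nonzero vector of least depth in a submodule is killed by $\fm^{(t)}$. So it suffices to show that $\fm^{(t)}w\ne0$ for every $w$ of depth $d>0$.

Write the top component of $w$ as $\sum_u u\otimes v_u$, summed over the monomials of depth $d$. Let $E\neq0$ be the finite dimensional span of the $v_u$, and put
$$F=G_tE\ \text{ in case (a)},\qquad F=E+G_0E\ \text{ in case (b)}.$$
Then $L_tE\not\subseteq F$. Suppose otherwise, and use \eqref{ids}. In case (a), $L_t$ and $G_t$ commute on $V$, so $L_t^2E\subseteq G_t^2E=0$, contrary to injectivity. In case (b), the finite dimensional space $F\ne0$ is stable under $G_0$, hence under $L_0$, and so contains an eigenvector of $L_0$.

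Thus the set $P=\{u\mid L_tv_u\notin F\}$ is nonempty. Among all factors of monomials in $P$, choose one, $y$, of least depth $n$. Let $x=L_{t+n}$ if $y=L_{-n}$, and $x=G_{t+n}$ if $y=G_{-n}$. The coefficient $\kappa$ of $L_t$ in $[x,y]$ is $t+2n$ or $2$, so $\kappa\ne0$. We compute the image of $xw$ under the linear projection
$$\pi:\Ind(V)\longrightarrow U_{d-n}\otimes(V/F).$$

By \eqref{term}, only the top component of $w$ contributes, and only through terms $u_Ix_Iv_u$ with $\max(j,0)=t$. Terms with $j<0$ and terms involving $c$ then occur only when $t=0$. They lie in $U_{d-n}\otimes E$, so $\pi$ kills them. It also kills the terms with $x_I\in\C G_t$. What remains are multiples of $u_I\otimes L_tv_u$ with $u\in P$ and with $x_I$ even of degree $t$. In such a term the deleted factors have total depth $n$. By the choice of $n$ there is just one of them, and it is $y$ because $x_I$ is even. Therefore
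$$\pi(xw)=\kappa\sum_{u\in P,\ e_u>0}\pm\,e_u\,(u/y)\otimes(L_tv_u+F),$$
where $e_u$ is the exponent of $y$ in $u$, and $u/y$ is $u$ with one factor $y$ deleted. (If $e_u>1$, then $x$ and $y$ are even, so the $e_u$ contributions all have sign $+$.) The sum is nonempty, the monomials $u/y$ are distinct, and each $L_tv_u+F$ is nonzero. Hence $xw\ne0$.
\end{proof}

\begin{Theorem}[{\cite[Theorem 3.3]{CYZ}}]\label{simple}
Let $V$ be a simple $\fb$-module such that, for some $t\in\Z_+$,
\begin{equation}\label{cond}
L_t\text{ is injective on }V\quad\text{and}\quad L_iV=0\text{ for all }i>t.
\end{equation}
Then $\fm^{(t)}V=0$, and $\Ind(V)$ is simple and smooth.
\end{Theorem}

\begin{proof}
The first identity in \eqref{ids} gives $\fm^{(t)}V=0$, so $\Ind(V)$ is smooth by Lemma \ref{depth}. By Lemma \ref{key}, a nonzero submodule meets $V$. It therefore contains $V$, which generates $\Ind(V)$.
\end{proof}

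\section{Classification of simple smooth modules}\label{cla}

The next lemma needs no simplicity assumption.

\begin{Lemma}\label{finite}
Let $t\in\Z_+$. Every $\R$-module $M$ on which $L_t$ acts locally finitely is smooth.
\end{Lemma}

\begin{proof}
Fix $v\in M$. The spaces
$$A=\C[L_t]v,\qquad B=\sum_{m=t+1}^{2t}\C[L_t]L_mA$$
are finite dimensional and $L_t$-stable. Put $D=\ad L_t$. Since $DL_m=(t-m)L_{m+t}$, induction gives $L_mA\subseteq B$ for all $m>t$. Choose a monic polynomial $p$, of degree $r$ say, which annihilates the operator $\varphi\mapsto L_t\varphi-\varphi L_t$ on the finite dimensional space $\Hom(A,B)$. Then for all $m>t$ the element
$$X_m:=p(D)L_m=\sum_{k=0}^r a_k(m)L_{m+kt}$$
kills $A$, and in particular $v$. Here $a_k(m)$ is a constant multiple of $\prod_{i=0}^{k-1}(t-m-it)$, and the constant is $1$ for $k=r$.

Fix an integer $N>2t+2r+2$. For $t<m<N-t$ we obtain
\begin{align*}
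0&=[X_m,X_{N-m}]v\\
&=\sum_{j,k=0}^r a_j(m)\,a_k(N-m)\,\bigl(2m-N+(j-k)t\bigr)\,L_{N+(j+k)t}\,v.
\end{align*}
The last expression is a polynomial in $m$ with coefficients in $M$. It has degree at most $2r+1$ and vanishes at $N-2t-1>2r+1$ points, so it is zero. Only $j=k=r$ contributes to the coefficient of $m^{2r+1}$, which is $2(-1)^rL_{N+2rt}v$. Thus $L_nv=0$ for all large $n$.

The same holds for the vector $G_0v$. Hence $G_nv=\frac2n(L_nG_0v-G_0L_nv)=0$ for all large $n$.
\end{proof}

We can now prove the theorem of Chen, Yao and Zhao.

\begin{Theorem}[{\cite[Theorem 4.3]{CYZ}}]\label{main}
For a simple $\R$-module $S$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $L_t$ acts locally finitely on $S$ for some $t\in\Z_+$;
\item[\rm(2)] $S$ is smooth;
\item[\rm(3)] $S$ is a highest weight module, or $S\cong\Ind(V)$ for a simple $\fb$-module $V$ satisfying \eqref{cond} for some $t\in\Z_+$ (so that $V$ is a simple $\fb^{(t)}$-module).
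\end{enumerate}
\end{Theorem}

\begin{proof}
{\bf (1)$\Rightarrow$(2).} This is Lemma \ref{finite}.

{\bf (2)$\Rightarrow$(3).} Let $t\in\N$ be least with $V:=S^{(t)}\neq0$. If $t=0$ and $L_0$ has an eigenvector in $V$, then it has a homogeneous one, and $S$ is a highest weight module. We exclude this case from now on.

If $t>0$, then $L_t$ is injective on $V$. Indeed, let $v\in V$ and $L_tv=0$. By \eqref{ids}, both $L_t$ and $G_t$ kill $G_tv$, so $G_tv\in S^{(t-1)}=0$. Then also $v\in S^{(t-1)}=0$.

So Lemma \ref{key} applies to $V$, whether $t>0$ or $t=0$. The natural map $\Ind(V)\to S$ is onto because $S$ is simple. Its kernel meets $V$ trivially and hence is zero. By PBW, a nonzero proper submodule of $V$ would induce a nonzero proper submodule of $\Ind(V)\cong S$, so $V$ is simple.

If $t$ were $0$, then $L_0$ would commute with $\fb$ on $V$ and be a scalar by Schur's lemma, which is the excluded case. Hence $t>0$, and $V$ satisfies \eqref{cond}.

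{\bf (3)$\Rightarrow$(1).} In both cases $S^{(t)}\ne0$ for some $t\in\N$, so $S$ is a quotient of $\Ind(S^{(t)})$. By Lemma \ref{depth}, $L_{t+1}$ acts on $S$ locally nilpotently, hence locally finitely.
\end{proof}

The same lemmas show that the inducing data are unique.

\begin{Corollary}\label{list}
The simple smooth $\R$-modules which are not of highest weight are exactly the modules $\Ind(V)$, where $t\in\Z_+$ and $V$ is a simple $\fb^{(t)}$-module with $L_tV\neq0$. The module $\Ind(V)$ determines $t$ and the isomorphism class of $V$.
\end{Corollary}

\begin{proof}
For such a $V$, the proper submodule $V^{(t-1)}$ is zero, so $L_t$ is injective on $V$ by the argument above. These $V$ are thus exactly the simple modules satisfying \eqref{cond}, and Theorems \ref{simple} and \ref{main} apply. Lemma \ref{key} gives $\Ind(V)^{(t)}=V$, and so $\Ind(V)^{(t-1)}=0$. This recovers $t$ and $V$, and shows that $\Ind(V)$ is not of highest weight.
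\end{proof}

\section{Weak twisted modules for vertex operator superalgebras}\label{voa}

For $l\in\C$, let $\bar W(0,l)$ be the universal Neveu--Schwarz vertex operator superalgebra of central charge $l$. It is generated by $\omega=L_{-2}\mathbf 1$ and $\tau=G_{-3/2}\mathbf 1$. Let $\psi$ be its parity automorphism. By work of Li \cite{Li} (see also \cite[Section 5]{C}), the formulas
$$Y(\omega,z)=\sum_{n\in\Z}L_nz^{-n-2},\qquad Y(\tau,z)=\sum_{n\in\Z}G_nz^{-n-3/2}$$
identify weak $\psi$-twisted $\bar W(0,l)$-modules with smooth $\R$-modules on which $c$ acts as $l$. So Corollary \ref{list} recovers \cite[Proposition 5.2]{CYZ}.

\begin{Proposition}
The simple weak $\psi$-twisted $\bar W(0,l)$-modules are the simple highest weight $\R$-modules and the modules $\Ind(V)$ of Corollary \ref{list}, in both cases with $c$ acting as $l$.
\end{Proposition}

\section{Examples}\label{exa}

\subsection{A highest weight module}
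Let $V=\C$ be the trivial $\fb$-module. Then $\Ind(V)$ maps onto the trivial $\R$-module, with a nonzero kernel which meets $V$ trivially. So the condition on eigenvectors in Lemma \ref{key}(b) cannot be dropped.

\subsection{A module of Whittaker type}
Let $a,l\in\C$ with $a\neq0$. Let $V$ be the $\fb$-module induced from the $(\fm^{(0)}\oplus\C c)$-module $\C v$ with $L_1v=av$, $cv=lv$, $G_1v=0$ and $\fm^{(1)}v=0$. Then $V=\C[L_0]v\oplus\C[L_0]G_0v$ and $\fm^{(1)}V=0$. For a polynomial $f$ and $\epsilon\in\{0,1\}$ we have
$$L_1f(L_0)G_0^\epsilon v=af(L_0+1)G_0^\epsilon v,\qquad G_1f(L_0)G_0v=2af(L_0+1)v.$$
A nonzero submodule thus contains a nonzero vector $f(L_0)v$. Since $L_1-a$ lowers the degree of a nonconstant $f$ by exactly one, the submodule contains $v$. So $V$ is simple and satisfies \eqref{cond} with $t=1$, and $\Ind(V)$ is simple. Here $G_1V\neq0$, so the odd terms which the space $F$ absorbs in Lemma \ref{key} do occur.

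\end{document}
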